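# Gravity algebras, degeneration, and complex orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward proved in characteristic zero that degeneration of the Hochschild-to-cyclic spectral sequence makes Hochschild and cyclic cochains homotopy hypercommutative and kills the gravity brackets on cohomology. We prove that a trivialization of the circle action kills the entire coherent gravity structure over every commutative ring, and over every complex orientable ring spectrum. We then prove a converse: an $E_2$-ring whose gravity algebra is trivial is complex orientable. This determines exactly the coefficients for which the theorem holds. We also answer Ward's chain-level question in his combinatorial model.

## 1. Results

Let $\mathbb T$ be the circle group. A framed $E_2$-algebra $A$ has a $\mathbb T$-action, and both $A$ and $A^{h\mathbb T}$ are algebras over the gravity operad $G$ [G, We]. Call $A$ *degenerate* if its circle action is trivializable. Call a gravity algebra *trivial* if it is equivalent to one restricted along the augmentation $G\to I$ to the unit operad. Write $\overline{\mathcal M}$ for the genus zero Deligne–Mumford operad.

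In Ward's setting, $A=CH^*(\mathcal O,\mu)$ and $A^{h\mathbb T}\simeq C^*_\lambda(\mathcal O,\mu)$, and degenerate means cyclically degenerate. Hochschild cochains of Calabi–Yau categories give framed $E_2$-algebras over any $E_\infty$-ring [BR].

### Previously known results

* **Ward [W1].** In characteristic zero, degeneration gives compatible homotopy hypercommutative structures on $CH^*$ and $C_\lambda^*$, and the gravity brackets vanish on cohomology. Ward asks whether the chain-level action of his operad $\mathsf M_\circlearrowright$ on $C^*_\lambda$ lifts to the hypercommutative structure.
* **Drummond-Cole [DC].** The operad $\overline{\mathcal M}$ is the homotopy pushout of $fE_2\leftarrow\mathbb T\to *$. So, with any coefficients, a trivialization makes $A$ an $\overline{\mathcal M}$-algebra. It then makes the evaluation map $A^{h\mathbb T}\simeq A^{B\mathbb T}\to A$ a map of $\overline{\mathcal M}$-algebras.
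* **Cirici–Horel [CH, Theorems 1.1 and 1.2]**, extending the Bogomolov–Tian–Todorov theorems of [T, KKP]. If $A$ is degenerate over a field of characteristic zero, the gravity algebra $A^{h\mathbb T}$ is trivial. In characteristic $p$, the Lie algebra underlying $A$ is trivial **up to arity $p-1$**. These are the strongest vanishing results I know of.

### New results

**Theorem A.** Let $A$ be a degenerate framed $E_2$-algebra, not necessarily unital, in a presentably symmetric monoidal stable $\infty$-category $\mathcal C$. Suppose its underlying object admits a module structure over a complex orientable $E_1$-ring. Then the gravity algebras $A^{h\mathbb T}$ and $A$ are trivial. In particular, the $\overline{\mathcal M}$-structure on $A^{h\mathbb T}$ extends its gravity structure.

Thus Ward's theorem holds over every commutative ring, with its vanishing statement at chain level and with no boundedness assumption. The arity bound of [CH] also disappears.

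**Corollary 1.** Let $A$ be a degenerate framed $E_2$-algebra over an ordinary commutative ring, such as $\mathbb Z$ or $\mathbb F_p$. Then $A$ and $A^{h\mathbb T}$ are trivial in all arities, both as gravity algebras and as shifted Lie algebras.

As in [CH], Lie algebras are algebras over the $\infty$-operad, without divided powers.

**Theorem B.** A unital $E_2$-ring spectrum whose underlying gravity algebra is trivial is complex orientable.

**Corollary 2.**

1. For a degenerate unital framed $E_2$-ring $A$, the following are equivalent: $A$ is complex orientable; the gravity algebra $A^{h\mathbb T}$ is trivial; the gravity algebra $A$ is trivial.
2. For an $E_\infty$-ring $R$, the operad map $R\otimes G\to R\otimes\overline{\mathcal M}_+$ factors through the unit operad if and only if $R$ is complex orientable.

For example, the vanishing theorem holds over $MU$ and $KU$. It fails over $KO$, $tmf$ and every $p$-local sphere.

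**Theorem C.** Let $(\mathcal O,\mu)$ be as in [W1], in characteristic zero.

1. With no degeneration hypothesis, any $\mathcal Grav_\infty$-structure on $C_\lambda^*$ induced by $\mathsf M_\circlearrowright$ has a minimal model all of whose operations take values in $\ker(HC^*\to HP^*)$.
2. If $\mu$ is cyclically degenerate, the $\mathsf M_\circlearrowright$-algebras $C_\lambda^*$ and $CH^*$ are trivial, and Ward's question has a positive answer.

Part 2 is the analogue of [CH, Theorem 1.2] for Ward's action. That action is not defined through homotopy fixed points, so it needs its own argument.

## 2. Conventions

Operads are $\infty$-operads in spectra with no operations of arity zero. All constructions are derived. An operad $P$ is *reduced* if $P(1)=\mathbb S$.

Put $E=\Sigma^\infty_+E_2$, with its rotation action. The gravity operad $G$ is the limit of this action in reduced operads. Thus $G(n)=E(n)^{h\mathbb T}$ for $n\ge2$, and $G\to E$ is equivariant for the trivial action on $G$. For $n\geq 2$ there is an equivalence of $\mathbb T$-spaces
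$$E_2(n)\simeq\mathbb T\times\mathcal M_{0,n+1}.\tag{1}$$
See [We, DH].

A framed $E_2$-algebra is an $E$-algebra in $\mathrm{Fun}(B\mathbb T,\mathcal C)$. By restriction it gives a functor $B\mathbb T\to\mathrm{Alg}_G(\mathcal C)$, whose limit is the gravity algebra $A^{h\mathbb T}$.

For reduced $P$, the trivial algebra functor $\mathrm{triv}$ has the left adjoint $Q_PB=I\circ_PB$. We write $Q=Q_G$.

**Lemma 2.1.**

(a) A $P$-algebra $B$ is trivial if and only if the unit $B\to Q_PB$ has a retraction in $\mathcal C$.

(b) If $B$ is trivial and an algebra map $B\to B'$ has a section in $\mathcal C$, then $B'$ is trivial.

*Proof.* (a) A retraction is adjoint to an algebra map $B\to\mathrm{triv}B$ whose underlying map is the identity. (b) The section gives an equivalence $\mathrm{triv}B'\to\mathrm{triv}B\simeq B\to B'$. ∎

Let $L$ be the standard character of $\mathbb T$. In any presentable stable $\infty$-category, the Tate construction is
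$$X^{t\mathbb T}=\operatorname{colim}_k\,(S^{kL}\otimes X)^{h\mathbb T}.$$
It is exact. It vanishes on objects $\mathbb T_+\otimes X$, because $\mathbb T_+\to\mathbb T_+\otimes S^L$ is equivariantly null.

## 3. Proof of Theorem A

The next proposition needs neither degeneration nor an orientation. It replaces the exponential $\gamma\mapsto e^{\gamma/\hbar}$ of [BK, KKP], which requires denominators. The use of (1) to kill the Tate construction goes back to Westerland [We].

**Proposition 3.1.** For every framed $E_2$-algebra $A$ in $\mathcal C$, the canonical map $A^{h\mathbb T}\to A^{t\mathbb T}$ underlies a map of gravity algebras $A^{h\mathbb T}\to\mathrm{triv}(A^{t\mathbb T})$.

*Proof.* Put $B=A^{h\mathbb T}$. The functor $F(N)=N\circ_GB$, from right $G$-modules to $\mathcal C$, preserves colimits. The equivariant algebra map $B\to A$ is adjoint to an equivariant map $F(E)\to A$. By naturality of the comparison maps $F(N^{h\mathbb T})\to F(N)^{h\mathbb T}$, the canonical map factors as
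$$B=F(G)\to F(E^{t\mathbb T})\to F(E)^{t\mathbb T}\to A^{t\mathbb T}.$$

Limits and colimits of right modules are computed aritywise. So by (1), the right module $E^{t\mathbb T}$ is concentrated in arity one. The fibre of $G\to I$ is resolved by free modules on sequences that vanish in arity one, so every map from it to $E^{t\mathbb T}$ is null. Hence $G\to E^{t\mathbb T}$ factors through $I$.

Therefore $B\to A^{t\mathbb T}$ factors through the unit $B\to F(I)=QB$. By adjunction, this is the claim. ∎

**Lemma 3.2.** Under the hypotheses of Theorem A, the map $A^{h\mathbb T}\to A^{t\mathbb T}$ has a retraction in $\mathcal C$.

*Proof.* Let $A$ be a left module over the complex oriented ring $R$. The Thom class gives an equivariant equivalence of right $R$-modules $S^L\otimes R\simeq\Sigma^2R$. Tensoring with $A$ over $R$ shows that every $A_k=S^{kL}\otimes A$ has trivializable action.

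The dual of $\mathbb T_+\to S^0\to S^L$ gives fibre sequences
$$A_k^{h\mathbb T}\to A_{k+1}^{h\mathbb T}\to A_{k+1}.$$
The second map has a section, since the action is trivializable. So the first has a retraction. Composites of these retractions form a homotopy compatible sequence of maps $A_k^{h\mathbb T}\to A_0^{h\mathbb T}$. Such a sequence extends to the sequential colimit. ∎

*Proof of Theorem A.* By Proposition 3.1 and Lemma 3.2, the composite
$$Q(A^{h\mathbb T})\to A^{t\mathbb T}\to A^{h\mathbb T}$$
retracts the unit. So $A^{h\mathbb T}$ is trivial. The map $A^{h\mathbb T}\to A$ has a section, so $A$ is trivial by Lemma 2.1(b).

Since $\mathrm{triv}$ preserves limits, the gravity algebra underlying the $\overline{\mathcal M}$-algebra $A^{B\mathbb T}$ is also trivial. It is therefore equivalent to the gravity algebra $A^{h\mathbb T}$. ∎

*Proof of Corollary 1.* An ordinary ring $k$ is complex orientable, so Theorem A applies in $\mathrm{Mod}_k$.

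Both $k\otimes G(n)$ and $k\otimes E(n)$ have homology in degrees $\le n-1$. They agree in degree $n-1$, where their homology is the shifted Lie operad. Truncating to degrees $\ge n-1$ in arity $n$ shows that the map from the shifted Lie operad to $k\otimes E$ factors through $k\otimes G$. So the Lie algebras are trivial too. ∎

## 4. Proof of Theorem B

We construct finite spectra $K(n)$ that map to every $E_2$-ring with trivial gravity algebra. We then show that their attaching maps kill the obstructions to a complex orientation.

### 4.1. The bar construction of the gravity operad

Put $\mathfrak B=I\circ_GI$, so that $Q(\mathrm{triv}X)=\mathfrak B\circ X$. Each $\mathfrak B(r)$ is a finite spectrum, and $\mathfrak B(1)=\mathbb S$.

**Lemma 4.1.** For $r\ge2$, the integral homology of $\mathfrak B(r)$ is free, lies in even degrees $2,\dots,2r-2$, and is nonzero in degree $2r-2$.

Rationally this is Getzler's Koszulness theorem [G]. We adapt the Gröbner basis proof of [DK2] to all characteristics.

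*Proof.* It suffices to prove the degree statements over every field.

The circle acts on the Gerstenhaber operad $H_*E$ by a square-zero derivation $\delta$. By (1), $H_*G(r)=\operatorname{im}\delta$, of dimension $r!/2$. Let $g_k=\delta(x_1\cdots x_k)$, a symmetric operation of degree one. The operad $H_*E$ is spanned by products of Lie monomials, and Lie monomials are $\delta$-closed. So the $g_k$ generate $H_*G$.

Apply $\delta$ to the identity $g_k(a)=\sum_{i<j}\pm g_2(a_i,a_j)\prod_{h\ne i,j}a_h$, and to its product with $b_1\cdots b_l$. For $k\ge3$ and $l\geq 1$ this gives
$$\sum_{i<j}\pm g_{k-1}(g_2(a_i,a_j),\dots)=0,$$
$$g_{l+1}(g_k(a),b)=\sum_{i<j}\pm g_{k+l-1}(g_2(a_i,a_j),\dots,b).$$

Order shuffle tree monomials first lexicographically by their vectors of leaf depths, and then path-lexicographically. This order is compatible with shuffle composition. The leading terms are $g_{k-1}(g_2(x_1,x_2),x_3,\dots)$ and the terms $g_{l+1}(g_k(a),b)$. Their coefficients are $\pm1$.

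In a monomial containing no leading term, all non-root vertices are binary. Moreover, by induction from the leaves, the two smallest labels above any vertex lie above different inputs. For $r\geq 3$, the leaf $r$ is therefore attached to a root of arity at least three, or is paired with a single other leaf. Deleting it is an at most $r$-to-one operation on such trees. So there are at most $r!/2$ of them, and the relations form a quadratic Gröbner basis.

By the PBW theorem [Ho, DK1], the bar homology of $H_*G$ has a basis indexed by the monomials all of whose two-vertex subtrees are leading terms. Such a monomial with $w$ vertices has total degree $2w$, where $1\le w\le r-1$. The binary left comb with increasing labels has $w=r-1$. The bar spectral sequence for $H_*\mathfrak B(r)$ is thus even, and it collapses. ∎

### 4.2. The test spectra

Work in symmetric sequences of spectra with Day convolution. Let $\mathrm{Com}$ be the free nonunital commutative algebra on $I$, so $\mathrm{Com}(n)=\mathbb S$ for $n\ge1$. It is a framed $E_2$-algebra with trivial circle action. Put
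$$K=Q(\mathrm{Com}).$$

By Theorem A, $\mathbb Z\otimes\mathrm{Com}$ is trivial. Hence
$$\mathbb Z\otimes K(n)\simeq\bigoplus_\lambda\mathbb Z\otimes\mathfrak B(|\lambda|),$$
where $\lambda$ runs over the partitions of the set $\{1,\dots,n\}$ and $|\lambda|$ is the number of blocks. So $K(n)$ is finite and connective, with free even homology. The unit $\mathbb S\to K(n)$ is an isomorphism on $H_0$.

**Lemma 4.2.** If $A$ is a unital $E_2$-ring with trivial gravity algebra, its unit extends to a map $K(n)\to A$ for every $n$.

*Proof.* The functor $X\mapsto\bigoplus_nX(n)_{h\Sigma_n}$ is symmetric monoidal and preserves colimits. It sends $\mathrm{Com}$ to the free nonunital commutative algebra $F$ on one generator $x$, and it sends $K$ to $QF$. There is an $E_2$-map $F\to\mathbb S\to A$ with $x\mapsto1$. Using the retraction of Lemma 2.1, we obtain
$$K(n)\to QF\to QA\to A.$$
Its restriction to $\mathbb S$ is the image of $x^n$, which is $1$. ∎

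### 4.3. A Steenrod operation on $K(n)$

Fix a prime power $n=p^k>1$ and put $m=n-1$. In this subsection, (co)homology has $\mathbb F_p$-coefficients.

Let $\theta$ be the Milnor basis element of degree $2m$ dual to $\xi_k$, or to $\xi_k^2$ if $p=2$. On tensor products of spectra with even cohomology it acts as a derivation. It sends $z\in H^2(\mathbb{CP}^\infty)$ to $z^{m+1}$. Its transpose $\theta_*$ on homology kills spherical classes.

**Proposition 4.3.** If $u$ generates $H^0K(n)$, then $\theta u\ne0$.

*Proof.* We use the skeletal filtration of the bar construction $Q_PX(n)$, for $P=G$ or $E$. Its $s$-th quotient is a finite sum of terms
$$\Sigma^s\bigotimes_vP(j_v)\otimes\bigotimes_{S\in\lambda}X(S),\qquad j_v\ge2,\quad s\le\sum_v(j_v-1)=|\lambda|-1.\tag{2}$$
These terms are indexed by trees with $s$ nontrivial levels. Recall that $P(j)$ has homology in degrees $\le j-1$.

**Step 1: auxiliary objects.** Put $W=Q_E(\mathrm{Com})$, with its circle action. For any nonunital $E_2$-algebra, $\Sigma^2Q_E$ is the reduced twofold bar construction [F, §2]. The twofold bar construction of $\mathrm{Sym}(I)$ is $\mathrm{Sym}(\Sigma^2I)$. So the underlying spectrum of $W(r)$ is $S^{2r-2}$.

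Set $N=2n$. For an object $X$ with circle action, let $hX$ be its limit over $\mathbb{CP}^N\subset B\mathbb T$. This finite limit commutes with $\mathbb F_p\otimes-$. We have $H_*(h\mathbb S)=\mathbb F_p[z]/z^{N+1}$, with $|z|=-2$ and $\theta_*z=\pm z^{m+1}$. Put
$$D=h(\mathrm{Com}),\qquad V=QD,\qquad Y=hW.$$

The unit $\mathrm{Com}\to\mathrm{triv}W$ gives a gravity map $j:D\to\mathrm{triv}Y$, with adjoint $J:V\to Y$. Evaluation at the base point gives $\pi:V\to K$.

**Step 2: the homology of $Y$.** Since $B\mathbb T$ is simply connected, the action on $\mathbb F_p\otimes W(r)\simeq\Sigma^{2r-2}\mathbb F_p$ is trivial. So $H_*Y(r)$ is free over $H_*(h\mathbb S)$ on a class $t_r$ of degree $2r-2$. The equivariant map $\mathbb F_p\to\mathbb F_p\otimes W(r)$ is a class $a_rz^{r-1}\in H^*(B\mathbb T)$.

By (1) and (2), the cofibre of this map has zero Tate construction. Since $\mathbb F_p^{t\mathbb T}\neq0$, the map is not null. Hence
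$$j_*(1)=a_rz^{r-1}t_r,\qquad a_r\ne0.\tag{3}$$

In particular, $z^mt_n$ is a multiple of a spherical class, so
$$0=\theta_*(z^mt_n)=\pm mz^{2m}t_n+z^m\theta_*t_n.$$
As $2m\le N$ and $p\nmid m$, we get $\theta_*t_n\neq 0$. Thus
$$\theta:H^0Y(n)\to H^{2m}Y(n)\ \text{ is an isomorphism of one-dimensional spaces.}\tag{4}$$

**Step 3: the cohomology of $V(n)$.** Consider the $\Sigma_n$-equivariant map
$$\Psi=Qj:\ V(n)\to(\mathfrak B\circ Y)(n)=\bigoplus_\lambda Z_\lambda,\qquad Z_\lambda=\mathfrak B(|\lambda|)\otimes\bigotimes_{S\in\lambda}Y(S).$$
Its component at the one-block partition is $J$. Let $U_\lambda\subset H^*Z_\lambda$ be spanned by the tensors $\kappa\otimes\bigotimes_Sf_S$ with $|f_S|\le0$ for all $S$. We claim that
$$\Psi^*:\bigoplus_\lambda U_\lambda^q\to H^qV(n)\ \text{ is an isomorphism for }q\ge0.\tag{5}$$

To see this, consider the gravity map $\mathbb F_p\otimes D\to\mathrm{triv}\,\tau_{\le0}(\mathbb F_p\otimes Y)$. Both sides have homotopy in degrees $\le0$. By (3), in arity $r\le n$ the map is surjective on homotopy, with kernel in degrees $\le-2(N-r+2)\le-2n-4$. By (2), after applying $Q$ its fibre in arity $n$ lies in degrees $\le-2n-4+2m=-6$. Dualizing gives (5).

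**Step 4: the top degree.** By (2), the $(m-1)$-skeleta of $V(n)$ and $W(n)$ have homology in degrees below $2m$. So for both spectra, $H_{2m}$ injects into $H_{2m}$ of the $m$-th quotient. In the notation of (2), the latter is a sum of copies of $H_1(P(2))^{\otimes m}\otimes H_0(X(1))^{\otimes n}$.

The maps $H_1G(2)\to H_1E(2)$ and $H_0D(1)\to H_0\mathbb S$ are isomorphisms. Hence $H_{2m}V(n)\to H_{2m}W(n)=\mathbb F_p$ is injective. Its source is nonzero by (5) and Lemma 4.1, applied to the partition into singletons. Since $V\to W$ factors through $J$,
$$J^*:H^{2m}Y(n)\to H^{2m}V(n)\cong\mathbb F_p\ \text{ is an isomorphism.}\tag{6}$$

**Step 5: counting orbits.** By (5), we can write uniquely
$$\pi^*u=\sum_\lambda\Psi^*w_\lambda,\qquad w_\lambda\in U^0_\lambda.$$
The class $u$ is $\Sigma_n$-invariant, so $\sigma w_\lambda=w_{\sigma\lambda}$ for all $\sigma\in\Sigma_n$.

Let $w\in H^0Y(n)$ be the one-block component. The restriction of $\pi^*u$ along the unit $D(n)\to V(n)$ is nonzero. By naturality of the unit, this restriction equals $j^*w$. So $w\ne0$.

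Let a cyclic group of order $n=p^k$ act transitively on $\{1,\dots,n\}$. It acts trivially on the one-dimensional space $H^{2m}V(n)$. So every orbit of partitions with more than one element contributes zero to $\sum_\lambda\Psi^*\theta w_\lambda$.

A fixed partition $\lambda$ has blocks of equal size. Suppose it has $r\ge2$ blocks. We show that $\theta$ kills each tensor $\kappa\otimes f_1\otimes\dots\otimes f_r\in U_\lambda^0$.

* We have $\theta\kappa=0$, because $H^*\mathfrak B(r)$ lies in degrees between $2$ and $2m$.
* The term containing $\theta f_a$ has degree $2m$, which is the top degree of $Z_\lambda$. It can be nonzero only if every factor has top degree. For $b\ne a$ we have $|f_b|\le0$, while $Y(S)$ has top degree $2|S|-2$. So all blocks must be singletons. Then $\theta f_a\in H^0(h\mathbb S)$, and this class is zero because $H_0(h\mathbb S)$ is spherical.

Only the one-block partition remains. Therefore $\pi^*\theta u=J^*\theta w$, which is nonzero by (4) and (6). ∎

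### 4.4. Constructing the orientation

An *$m$-orientation* of a homotopy commutative ring spectrum $A$ is an extension of its unit over $\Sigma^{-2}\mathbb{CP}^m$. We use Ravenel's Thom spectra $X(m)$ and the following facts [R, §§3.1, 4.1, 6.5].

* $H_*(X(m);\mathbb Z)=\mathbb Z[b_1,\dots,b_{m-1}]\subset H_*(MU;\mathbb Z)=\mathbb Z[b_1,b_2,\dots]$.
* $X(m)$ has an $m$-orientation, and an $m$-orientation of $A$ gives a ring map $X(m)\to A$.
* The coefficient of $b_m$ in the Hurewicz image maps $\pi_{2m}MU$ onto $p\mathbb Z$ if $m+1$ is a power of a prime $p$, and onto $\mathbb Z$ otherwise.

**Lemma 4.4.** For all $m\ge1$, we have $\pi_{2m-1}(X(m)\otimes K(m+1))=0$.

*Proof.* Write $K'=K(m+1)$. Its homology is free and even. So $MU_*K'$ is even and surjects onto $H_*(K';\mathbb Z)$.

The cofibre of $X(m)\otimes K'\to MU\otimes K'$ is $(2m-1)$-connected, and its $\pi_{2m}$ is $\mathbb Z\{b_m\otimes1\}$. The group in question is therefore the cokernel of the map
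$$c:MU_{2m}K'\to\mathbb Z$$
that takes the coefficient of $b_m\otimes1$ in the Hurewicz image.

If $m+1$ is not a prime power, $c$ is already onto when restricted to $\pi_{2m}MU$. If $m+1=p^k$, its image contains $p\mathbb Z$.

In the latter case, Proposition 4.3 gives $y\in MU_{2m}K'$ whose image $\bar y\in H_{2m}(K';\mathbb F_p)$ satisfies $\theta_*\bar y\ne0$. The mod $p$ Hurewicz image of $y$ is
$$1\otimes\bar y+c(y)\,b_m\otimes1+(\text{other terms}).$$
Each other term is a product of classes of degree below $2m$, so the derivation $\theta_*$ kills it. The whole class is spherical, so $\theta_*\bar y+c(y)\theta_*b_m=0$ in $\mathbb F_p$. Thus $p\nmid c(y)$, and $c$ is onto. ∎

*Proof of Theorem B.* The unit of $A$ is a $1$-orientation. Suppose $A$ has an $m$-orientation. Together with Lemma 4.2, it gives a unit-preserving map
$$X(m)\otimes K(m+1)\to A\otimes A\to A.$$
By Lemma 4.4, the map $\Sigma^{-2}\mathbb{CP}^m\to X(m)\to X(m)\otimes K(m+1)$ extends over the $2m$-cell of $\Sigma^{-2}\mathbb{CP}^{m+1}$. So $A$ has an $(m+1)$-orientation.

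By induction, $m$-orientations exist for all $m$. The powers of an $m$-orientation generate $A^*(\mathbb{CP}^m)$, so all restriction maps $A^*(\mathbb{CP}^{m+1})\to A^*(\mathbb{CP}^m)$ are onto. We may therefore choose the orientations compatibly. The Milnor sequence then gives a complex orientation. ∎

*Proof of Corollary 2.* For part 1, apply Theorem A with $A$ as a module over itself, then Lemma 2.1(b), then Theorem B.

For part 2, suppose the operad map factors through $I$. The commutative ring $R$ is an $\overline{\mathcal M}$-algebra in $R$-modules, so its gravity algebra is trivial. Theorem B applies.

Conversely, let $R$ be complex orientable. Let $\mathcal C$ be the category of presheaves of $R$-modules on the symmetric monoidal envelope of $\overline{\mathcal M}$, with Day convolution. Its generating representable object has endomorphism operad $R\otimes\overline{\mathcal M}_+$. It is a degenerate framed $E_2$-algebra, and its gravity structure is classified by the map in question [Ha]. By Theorem A this structure is trivial, so the map factors through $I$. ∎

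## 5. Ward's chain model

Let $k$ be a field of characteristic zero. Let $\mathcal O$ be a cyclic operad with a cyclic $A_\infty$-multiplication $\mu$ and a strict unit for $\mu$. Put $A=CH^*(\mathcal O,\mu)$, with differential $b$, and $C=C_\lambda^*(\mathcal O,\mu)$. Gradings are now cohomological, with $|z|=2$, and $HP^*=H^*(A((z)),b+z\Delta)$.

The Kontsevich–Soibelman operad $\mathsf M$ has a basis of planar rooted trees with labelled white vertices and unlabelled black vertices. Black vertices have at least two inputs, and the differential splits vertices. A tree acts on $A$ by placing the arguments at the white vertices and $\mu$ at the black ones, and summing over all ways to attach free legs. We have $\mathsf M(1)=k$. The suboperad $\mathsf M_\circlearrowright\subset\mathsf M$ preserves $C$ [W2] and is a model of the gravity operad [CW].

We use the standard two-column complex $\widetilde A$, the fibre of $1-t:(A,b)\to(A,b')$, where $b'$ is the bar differential [L, §2]. It is a mixed complex with operator $\widetilde\Delta(a,a')=(Na',0)$, where $N$ is the cyclic norm. Its definition does not involve the unit.

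The extra degeneracy $s_0$ contracts $b'$, and $\Delta=Ns_0(1-t)$. Hence
$$\iota(a)=(a,\,s_0(1-t)a)$$
is a quasi-isomorphism of mixed complexes $A\to\widetilde A$. On normalized cochains, $s_0(1-t)$ inserts the unit at the output.

**Lemma 5.1.** There is an operator $\rho$ making $\mathsf M$ a right $\mathsf M_\circlearrowright$-module in mixed complexes, with two properties.

(a) There is a map of mixed complexes $\Phi:\mathsf M\circ_{\mathsf M_\circlearrowright}C\to\widetilde A$ with $\Phi_{\mathrm{id}}(c)=(c,0)$.

(b) The complex $(\mathsf M(n)((z)),d+z\rho)$ is acyclic for $n\ge2$.

The operator $\rho$ is modelled on the rotation operator of [CW].

*Proof.* For a tree $T\in\mathsf M(n)$ with $n\ge2$, let $\bar T$ be its underlying unrooted tree, where a binary black root is erased. The trees over a given $\bar T$ are of two kinds. *Side trees* have a binary black root placed on one side of an edge of $\bar T$. *Corner trees* are rooted at a corner of a vertex of $\bar T$.

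(a) First let $c=(c_1,\dots,c_n)$ be normalized cyclic cochains. Then $T(c)$ is normalized. Put $h_T(c)=s_0(1-t)T(c)$.

For a corner tree, $h_T(c)=0$. Indeed, the unit is inserted into some $c_i$ or into some $\mu_j$ with $j\ge3$, and these are cyclically invariant and normalized.

For a side tree, only the term with $\mu_2$ at the root survives. So $h_T(c)$ is, up to sign, the gluing of the two branches along their outputs.

Applying $N$ to this gluing sums over all choices of a free leg as root. Thus $Nh_T(c)=\rho(T)(c)$, where $\rho(T)$ is a signed sum of all corner trees over $\bar T$. After Ward's suspension, the signs are Koszul signs for reordering vertices and reordering or reversing edges, so they do not depend on the free legs. Set $\rho=0$ on corner trees and on $\mathsf M(1)$.

The expression for $h_T$ does not involve the unit. Use it to define $\Phi_T(c)=(T(c),h_T(c))$ for all cyclic cochains. For normalized arguments we have $\Phi_T(c)=\iota(T(c))$, and hence
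$$[d,\Phi_T]=\Phi_{dT},\qquad\widetilde\Delta\Phi_T=\Phi_{\rho T},\qquad\Phi_{T\circ_ig}=\Phi_T\circ_ig\quad(g\in\mathsf M_\circlearrowright).\tag{7}$$

These identities extend to all cyclic arguments. To see this, apply them in the universal planar cyclic dg operad with a strictly unital $\mu$ and normalized cyclic cochains $c_i$. The unit relations either delete a unit or kill a tree containing one, and they are confluent. So trees without units remain linearly independent. Both sides of (7) are sums of such trees. The identities therefore hold in the free cyclic operad without unit, and hence for all cyclic cochains in every $(\mathcal O,\mu)$.

In the universal example, $T\mapsto\Phi_T$ is injective. So (7) gives $d\rho+\rho d=0$ and $\rho(T\circ_ig)=\rho(T)\circ_ig$. Clearly $\rho^2=0$. This proves the module statement and (a).

(b) Filter $\mathsf M(n)$ by the number of edges of $\bar T$. The filtration is finite, and the associated graded complex splits according to $\bar T$.

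Corners and sides alternate around the boundary circle of $\bar T$. The graded differential kills each side tree and sends each corner tree to a signed sum of its two neighbours. Its kernel on corner trees therefore has dimension at most one. That kernel contains the nonzero element $\rho(T)$, for any side tree $T$.

There are as many corners as sides, so the cokernel is also one-dimensional, and $\rho$ maps it isomorphically onto the kernel. Each graded piece is thus acyclic for $d+z\rho$ once $z$ is inverted. ∎

*Proof of Theorem C.* We repeat the proof of Proposition 3.1, with $\mathsf M((z))$ in place of $E^{t\mathbb T}$. By Lemma 5.1(b), the map of right modules $\mathsf M_\circlearrowright\to\mathsf M((z))$ factors up to homotopy through $I$. By Lemma 5.1(a), the canonical map $C\to\widetilde A((z))\simeq A((z))$ then factors through $Q_{\mathsf M_\circlearrowright}C$. So we have a derived algebra map
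$$C\to\mathrm{triv}\,A((z)).\tag{8}$$

For part 1, put $H=HC^*/\ker(HC^*\to HP^*)$, and compose (8) with a linear retraction of $HP^*$ onto $H$. This gives an $\infty$-morphism $f$ from a minimal $\mathcal Grav_\infty$-model of $C$ to $\mathrm{triv}H$, whose linear part $f_1$ is the quotient map.

Choose a section $\sigma$ of $f_1$. Transport the minimal structure along the $\infty$-isotopy whose higher components are $\sigma f_{\ge2}$. For the new structure, $f_1$ is a strict morphism to a trivial algebra. So all operations take values in $\ker f_1$.

For part 2, degeneration makes (8) injective on cohomology and makes $C\to A$ surjective on cohomology. Over a field both maps then split. By Lemma 2.1, $C$ and $A$ are trivial.

Ward's hypercommutative structure on $C$ is transferred from the $z$-linear extension of that on $A$ to $(A[[z]],b)$. The restriction of this extension to $\mathsf M_\circlearrowright$ is trivial, because $A$ is trivial. It is therefore equivalent to the $\mathsf M_\circlearrowright$-algebra $C$. This is the lifting Ward asked for. ∎
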